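# Locally Private Aggregation: Optimal Rates and the Need for Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aggregation combines $M$ given predictors so as to compete with the best of them, with their best convex combination, or with their best linear combination. We determine the minimax rates of these three problems for bounded regression when each of $n$ observations is released under $\varepsilon$-local differential privacy, $\varepsilon\le1$. Put $N=n\varepsilon^2$. With sequential interaction the rates are $\sqrt{M/N}$, $\sqrt{M/N}$ and $M/\sqrt N$. Without interaction they are $\sqrt{M\log M/N}$, $M\sqrt{\log M/N}$ and $M^{3/2}/\sqrt N$. All six, truncated at one, are sharp up to universal constants. We further show that no fixed number of rounds removes the polynomial gap for convex aggregation. For large $N$, attaining the interactive rate takes at least of order $M^{1/8}$ rounds, while $\sqrt M$ rounds attain it up to logarithms. The lower bounds hold for arbitrary private channels and improper estimators. The upper bounds use one bit per user.

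## 1 Introduction

Aggregation is the standard framework for measuring the cost of combining predictors. Nemirovski (2000) distinguished model selection, convex and linear aggregation, and Tsybakov (2003) found their optimal rates: $(\log M)/n$, $(M/n)\wedge\sqrt{\log(1+M/\sqrt n)/n}$ and $M/n$. These rates assume that the statistician sees the data. Under local differential privacy (Warner, 1965; Kasiviswanathan et al., 2011), each user randomizes her own observation before releasing it. A second resource then matters, namely the number of rounds in which the questions put to users may depend on earlier answers.

Smith et al. (2017) asked how much interaction locally private convex learning requires. They showed that one round suffices for least squares on Euclidean balls, and gave lower bounds for a restricted class of algorithms. Daniely and Feldman (2019) and Dagan and Feldman (2020) proved exponential lower bounds for one-round protocols, for classification and for non-quadratic convex losses. Edmonds et al. (2020) characterized one-round agnostic classification by factorization norms. Joseph et al. (2020) separated $r$ from $r+1$ rounds using pointer chasing. Logarithmic gains from interaction are known for hypothesis selection (Pour et al., 2024) and sparse mean estimation (Acharya et al., 2022).

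For the squared loss, the picture has been incomplete. Interactive private gradient methods were analyzed by Duchi et al. (2014), and interactive linear regression by Chen and Rakhlin (2025). Ullman (2018) gave the one-round rate of proper selection. For one-round sparse regression in dimension $d$, Zhu et al. (2024), following Wang and Xu (2019), obtained an error bound that is linear in $d$ and a lower bound that grows like $\sqrt d$. To our knowledge, the three aggregation rates under local privacy have not been determined, and no lower bound on the number of rounds was known for least squares against general protocols.

In this paper we determine the rates and prove such a bound. The underlying reason is simple. A least squares solution depends on inner products between predictors, but only on the few that involve the predictors it uses. An interactive protocol can identify these predictors first. A one-round protocol must spread its budget over all pairs. When the relevant predictors form a hidden chain, each round uncovers only one more link.

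Our contributions are as follows.

1. We find the minimax rates of the three aggregation problems, with and without interaction, with no logarithmic gaps.
2. We show that one-round sparse regression has error linear in the dimension, even with two nonzero coefficients and a well-conditioned design. This settles the dependence on $d$ left open by Zhu et al. (2024).
3. We show that the number of rounds needed for optimal convex aggregation is polynomial in $M$.

Section 2 sets up the problem, Section 3 states the results, and Section 4 describes the protocols. Section 5 lists what remains open. All proofs are in the Appendix.

**Notation.** We write $[m]=\{1,\dots,m\}$ and $a\wedge b=\min(a,b)$. The letters $c,C,C_1$ denote positive universal constants, and $\lesssim,\gtrsim,\asymp$ hide only such constants. The simplex in $\mathbb R^M$ is $\Delta_M$. The largest absolute entry of a matrix is $\|\cdot\|_{\max}$. All spaces are standard Borel.

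## 2 Aggregation under Local Privacy

### 2.1 Three Aggregation Problems

Let $f_1,\dots,f_M:\mathcal X\to[-1,1]$ be a known dictionary, $M\ge2$, and put $f_w=\sum_jw_jf_j$. User $i\in[n]$ holds $U_i=(X_i,Y_i)$. These are independent draws from an unknown law $P$ on $\mathcal X\times[-1,1]$. The risk of a predictor is $R(f)=\mathbb E(Y-f(X))^2$. The comparison classes are
$$
\mathcal F_{\rm MS}=\{f_1,\dots,f_M\},\qquad
\mathcal F_{\rm C}=\{f_w:w\in\Delta_M\},\qquad
\mathcal F_{\rm L}=\{f_w:w\in\mathbb R^M,\ \|f_w\|_\infty\le1\}.
$$
The linear class is thus restricted to combinations with the same range as the response.

### 2.2 Private Protocols

Fix $\varepsilon\in(0,1]$ and put $N=n\varepsilon^2$. A channel $Q$ is *private* if $Q(A\mid u)\le e^\varepsilon Q(A\mid u')$ for all $A,u,u'$.

An *$r$-round protocol* divides the users in advance into $r$ batches, some possibly empty. Each user in batch $t$ sends one message through a private channel. The channel may depend on a public random seed and on the messages of batches $1,\dots,t-1$. The *transcript* consists of the seed and all messages. The estimator $\hat f$ is an arbitrary predictor computed from the transcript. The case $r=1$ is the non-interactive model, and $r=n$ is the sequentially interactive model.

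For $\star\in\{\rm MS,C,L\}$, the minimax rate is
$$
\psi_r^{\star}=\sup_{\mathcal X,\,f_1,\dots,f_M}\ \inf_{r\text{-round protocol},\,\hat f}\ \sup_P\Big\{\mathbb E R(\hat f)-\inf_{f\in\mathcal F_\star}R(f)\Big\}.
$$
It is nonincreasing in $r$, and $\psi^{\rm MS}_r\le\psi^{\rm C}_r\le\psi^{\rm L}_r\le4$.

## 3 Theoretical Results

### 3.1 Interaction Is Unrestricted

**Theorem 1.** For all $M\ge2$, $n\ge1$ and $\varepsilon\in(0,1]$,
$$
\psi_n^{\rm MS}\asymp\psi_n^{\rm C}\asymp1\wedge\sqrt{\frac MN},\qquad
\psi_n^{\rm L}\asymp1\wedge\frac M{\sqrt N}.
$$

Privacy therefore removes the fast rate of model selection aggregation. With enough interaction, competing with the whole convex hull costs no more than competing with its vertices.

### 3.2 There Is a Single Round

**Theorem 2.** For all $M\ge2$, $n\ge1$ and $\varepsilon\in(0,1]$,
$$
\psi_1^{\rm MS}\asymp1\wedge\sqrt{\frac{M\log M}N},\qquad
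\psi_1^{\rm C}\asymp1\wedge M\sqrt{\frac{\log M}N},\qquad
\psi_1^{\rm L}\asymp1\wedge\frac{M^{3/2}}{\sqrt N}.
$$

In terms of sample size, giving up interaction costs a factor $\log M$, $M\log M$ and $M$, respectively. The lower bounds in Theorems 1 and 2 use only distributions whose regression function belongs to the comparison class. The construction for the convex class also gives a bound for estimating the weights.

**Corollary 3.** Let $M\ge C$. Consider the laws with $X\in\{\pm1\}^M$, $Y\in\{\pm1\}$ and $\mathbb E[Y\mid X]=\theta^\top X$, where $\theta$ has two nonzero entries, $\|\theta\|_1\le1$, and the eigenvalues of $\mathbb EXX^\top$ lie in $[1/2,3/2]$. Every one-round protocol satisfies
$$
\sup_P\mathbb E\|\hat\theta-\theta\|_2\gtrsim1\wedge M\sqrt{\frac{\log M}{N}} .
$$

For $k$-sparse regression, Zhu et al. (2024) give a lower bound of order $\sqrt{Mk\log M/N}$ and an upper bound of order $M\sqrt{k/N}$ up to logarithms. Corollary 3 shows that the latter has the correct power of the dimension.

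### 3.3 The Number of Rounds Is Limited

One might hope that a second round, or a few more, would recover the interactive rate. This is not so.

**Theorem 4.** (i) If $M\ge Cr^4$, then
$$
\psi_r^{\rm C}\gtrsim\frac1{r^3}\Big(1\wedge\frac M{r\sqrt N}\Big).
$$
(ii) If $N\ge4M^2\log M$, then
$$
\psi_r^{\rm C}\lesssim(\log M)^{3/2}\,\frac{M/r+\sqrt M}{\sqrt N}.
$$

**Remark 5.** For fixed $r$ and large $M$, part (i) matches the one-round rate up to a factor $O(\sqrt{\log M})$. Now let $N\ge4M^2\log M$. By (i), coming within a factor $A\ge1$ of the interactive rate requires $r\gtrsim M^{1/8}A^{-1/4}$. By (ii), $\sqrt M$ rounds come within a factor $O(\log^{3/2}M)$, however large $n$ is.

The hard instance in (i) is a statistical version of Nesterov's (2004) tridiagonal quadratic. Hiding one direction per round is familiar from parallel optimization (Nemirovski, 1994) and pointer chasing. Here the protocol may apply any private channel to an entire observation, and the estimator need not be linear. We therefore use a chain whose non-adjacent links are exactly independent, together with a Fisher information bound that covers nonlinear predictors.

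## 4 Protocols

### 4.1 One-Bit Estimators

Put $c_\varepsilon=(e^\varepsilon+1)/(e^\varepsilon-1)\le3/\varepsilon$. For $s\in[-1,1]$, randomized response ${\rm RR}(s)$ takes the values $\pm c_\varepsilon$ with probabilities $(1\pm s/c_\varepsilon)/2$. It is private and has mean $s$. We use it in two standard ways (cf. Duchi et al., 2018) to estimate the mean of a vector $v=v(U)\in\mathbb R^D$.

- *Coordinate estimator*, for $\|v\|_\infty\le1$. Split $n'\ge D$ users into $D$ nearly equal groups. Group $j$ sends ${\rm RR}(v_j)$, and $\hat v_j$ is its average.
- *Gaussian estimator*, for $\|v\|_2\le1$. Draw a fresh public $G\sim N(0,I_D)$. The user sends $Z={\rm RR}(\|v\|_2\,{\rm sign}\langle G,v\rangle)$, and the estimate is $\hat V=\sqrt{\pi/2}\,ZG$.

### 4.2 Convex Aggregation

On the simplex, $R(f_w)=w^\top Sw$, where $S_{jl}=\mathbb E(Y-f_j(X))(Y-f_l(X))$. Write $D_\Phi$ for the Bregman divergence of a potential $\Phi$.

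**Algorithm 1 (sequential).** Let $\Phi(w)=-2\sum_j\sqrt{w_j}$, as in the bandit strategy of Audibert and Bubeck (2010). Let $\eta=1/(c_\varepsilon\sqrt{2n})$ and let $w_1$ be uniform. For $t=1,\dots,n$:

1. Draw $J_t\sim w_t$. User $t$ sends $Z_t={\rm RR}\big((f_{w_t}(X_t)-Y_t)f_{J_t}(X_t)/2\big)$.
2. Set $\ell_{t,j}=(Z_t+c_\varepsilon)\mathbf 1\{J_t=j\}/w_{t,j}$.
3. Set $w_{t+1}=\arg\min_{w\in\Delta_M}\{\eta\langle\ell_t,w\rangle+D_\Phi(w,w_t)\}$.

Output the average of $f_{w_1},\dots,f_{w_n}$.

The next algorithm uses a rough estimate of $S$ as a preconditioner, an idea from distributed optimization (Hendrikx et al., 2020).

**Algorithm 2 ($r\ge2$ rounds).** Put $\kappa=M\sqrt{\log M/N}$, $T=(r-1)\wedge\lceil\sqrt M\rceil$ and $L=4C_1\kappa+T\sqrt{M/N}$.

1. Apply the coordinate estimator to $S/4$ with $\lfloor n/2\rfloor$ users. Let $\tilde S$ be a positive semidefinite matrix nearest in $\|\cdot\|_{\max}$ to the resulting estimate of $S$.
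2. Put $\Phi(w)=w^\top\tilde Sw+L\sum_jw_j\log w_j$ and $w_1=\arg\min_{\Delta_M}\Phi$.
3. For $t=1,\dots,T$, apply the coordinate estimator to $Sw_t/4$ with $\lfloor n/(2T)\rfloor$ new users. Rescale it to an estimate $\hat g_t$ of $g_t=2Sw_t$, and set $w_{t+1}=\arg\min_{w\in\Delta_M}\{\langle\hat g_t,w\rangle+D_\Phi(w,w_t)\}$.

Output the average of $f_{w_2},\dots,f_{w_{T+1}}$.

### 4.3 Linear Aggregation

Let $d\le M$ be the dimension of the span of the dictionary. By John's theorem, the span has a basis $\phi=(\phi_1,\dots,\phi_d)$ such that
$$\|\langle\theta,\phi\rangle\|_\infty\le\|\theta\|_2\le\sqrt d\,\|\langle\theta,\phi\rangle\|_\infty .$$
Hence $\|\phi(x)\|_2\le1$ for all $x$. Moreover, $\mathcal F_{\rm L}$ corresponds to a compact convex set $\Theta$ inside the ball of radius $\sqrt d$.

The sequential protocol runs averaged projected stochastic gradient descent on $\Theta$. It applies the Gaussian estimator to $(\langle\theta,\phi(X)\rangle-Y)\phi(X)/2$.

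The one-round protocol applies the Gaussian estimator to $zz^\top/2$, where $z=(\phi(X),Y)$. Averaging gives an estimate $\hat\Sigma$ of $\Sigma=\mathbb Ezz^\top$. The protocol then minimizes $(\theta,-1)^\top\hat\Sigma(\theta,-1)$ over $\Theta$.

## 5 Concluding Remark

We have determined the rates of aggregation under local privacy for one round and for unrestricted sequential interaction. We have also shown that passing from one to the other takes polynomially many rounds for the convex class. We have not determined the exact exponent, which lies between $1/8$ and $1/2$ up to logarithmic factors. Also open are the dependence on $r$ for the linear class, the regime $\varepsilon>1$, and protocols that question the same user repeatedly.

# Appendix

Appendix A proves the theorems, using three lemmas that are stated in Appendix B and proved in Appendix C.

## A Proofs of the Theorems

We write $\mathsf T(P)$ for the law of the transcript when the users sample from $P$. In the lower bounds we may clip $\hat f$ to $[-1,1]$, since this cannot increase its risk. We use the following standard devices.

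*Dilution.* Adjoin a point $x_\circ$ at which the whole dictionary vanishes. For $\delta\in(0,1]$, let $P^\delta$ be the mixture of $P$, with weight $\delta$, and the point mass at $(x_\circ,0)$. The excess risk of any predictor under $P^\delta$ is at least $\delta$ times its excess risk under $P$. Also $P^\delta-P'^\delta=\delta(P-P')$.

*Fano's inequality.* Let $J$ be uniform on $m$ points, and let a list $\mathcal L$ of at most 36 points be computed from data with mutual information $I$. Then $\mathbb P(J\in\mathcal L)\le(I+\log2)/\log(m/36)$. This is at most $1/2$ if $m\ge C$ and $I\le\frac14\log m$.

*Assouad's lemma.* Let $\tau$ be uniform on $\{\pm1\}^m$. Suppose the Kullback–Leibler divergence caused by flipping one coordinate is at most $1/2$, on average over $\tau$, the coordinate and any independent nuisance parameter. Then every estimator gets an expected fraction at least $1/4$ of the signs wrong.

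*Small $M$.* Take a one-point domain with $f_1=1$ and $f_2=\dots=f_M=-1$, and let $P_\pm$ have $Y=\pm1$. Lemma 7 applies to $(P_+^\delta,P_-^\delta)$ with $B=4\delta^2$, and a wrong sign costs $\delta$. Taking $\delta=1\wedge cN^{-1/2}$ gives $\psi^\star_r\gtrsim1\wedge N^{-1/2}$. We may therefore assume $M\ge C$ in the lower bounds of Theorems 1 and 2.

### A.1 Proof of Theorem 1

**Upper bound for C and MS.** The potential in Algorithm 1 has $D_\Phi(w,w')=\sum_j(\sqrt{w_j}-\sqrt{w'_j})^2/\sqrt{w'_j}$, and $D_\Phi(w,w_1)\le2\sqrt M$ on $\Delta_M$. The unprojected step satisfies $\tilde w_j^{-1/2}=w_{t,j}^{-1/2}+\eta\ell_{t,j}$. Since $\ell_t\ge0$, this gives $D_\Phi(w_t,\tilde w)\le\eta^2\sum_jw_{t,j}^{3/2}\ell_{t,j}^2$. The usual mirror descent inequality now yields, for every $w\in\Delta_M$,
$$
\sum_{t=1}^n\langle\ell_t,w_t-w\rangle\le\frac{2\sqrt M}\eta+\eta\sum_{t,j}w_{t,j}^{3/2}\ell_{t,j}^2 .
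$$
Given the past, $\ell_t$ has mean $\frac14\nabla_wR(f_w)|_{w=w_t}+c_\varepsilon\mathbf 1$. Also,
$$\mathbb E\sum_jw_{t,j}^{3/2}\ell_{t,j}^2\le4c_\varepsilon^2\,\mathbb E\sum_j\sqrt{w_{t,j}}\le4c_\varepsilon^2\sqrt M .$$
The constant vector is orthogonal to $w_t-w$. By convexity, the expected excess risk is at most $16\sqrt2\,c_\varepsilon\sqrt{M/n}\lesssim\sqrt{M/N}$.

**Upper bound for L.** By Lemma 6(b), the rescaled gradient estimates are unbiased and have second moment at most $Cd/\varepsilon^2$. The set $\Theta$ has diameter at most $2\sqrt d$. The standard bound for stochastic gradient descent is therefore $Cd/\sqrt N$.

**Lower bound for MS and C.** Let $\mathcal X=\{\pm1\}^M$ and $f_j(x)=x_j$. Let $\mu$ be uniform on $\mathcal X\times\{\pm1\}$ and put $P_j=(1+yx_j)\mu$, so that $Y=X_j$ under $P_j$.

For a predictor $f$ put $\beta_j=\int fx_j\,d\mu$. By Bessel's inequality $\sum_j\beta_j^2\le1$, so the list $\mathcal L=\{j:\beta_j\ge1/2\}$ has at most four elements. If $j\notin\mathcal L$, the excess risk under $P_j$ is at least $(1-\beta_j)^2\ge1/4$.

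Let $J$ be uniform on $[M]$. The functions $yx_j$ are orthonormal, so
$$
\mathbb E\Big(\int h\,d(P_J^\delta-\mu^\delta)\Big)^2\le\frac{\delta^2}M\|h\|_\infty^2\quad\text{for all bounded }h. \tag{1}
$$
Apply Lemma 7 with first law $\mu^\delta$, and then Pinsker's inequality. When the users sample from $P_J^\delta$, this gives $\mathbb P(J\in\mathcal L)\le4/M+\sqrt{2eN\delta^2/M}$. For $\delta=1\wedge c\sqrt{M/N}$ the right side is at most $1/2$. The expected excess risk is then at least $\delta/8$.

**Lower bound for L.** Let $\mathcal X=[M]$ and $f_j(x)=\mathbf 1\{x=j\}$. Under $P_\tau$, let $X$ be uniform and $Y=\tau_X$, where $\tau\in\{\pm1\}^M$. The excess risk of $f$ is at least the fraction of indices $j$ with ${\rm sign}f(j)\ne\tau_j$.

Flipping one sign changes $\int h\,dP_\tau^\delta$ by at most $2\delta\|h\|_\infty/M$. For each fixed pair of neighbors, Lemma 7 bounds the divergence by $16eN\delta^2/M^2$. Assouad's lemma with $\delta=1\wedge cM/\sqrt N$ gives expected excess risk at least $\delta/4$. ∎

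### A.2 Proof of Theorem 2 and Corollary 3

**Upper bounds.** We may assume that the claimed rate is below a small constant. There are then enough users for the coordinate estimator.

For MS, estimate the diagonal of $S$ and choose its smallest estimated entry. For C, estimate all of $S$ and minimize $w^\top\hat Sw$ over $\Delta_M$. In both cases the excess risk is at most twice the largest entrywise error. Lemma 6(a), with $D=M$ and $D=M^2$, gives the two rates.

For L, Lemma 6(b) shows that $a^\top(\hat\Sigma-\Sigma)b$ has sub-Gaussian norm at most $C/\sqrt N$ for unit vectors $a,b$. A union bound over $1/4$-nets gives $\mathbb E\|\hat\Sigma-\Sigma\|_{\rm op}\lesssim\sqrt{d/N}$. The excess risk is at most $2(d+1)\|\hat\Sigma-\Sigma\|_{\rm op}$.

**Lower bound for MS.** Use the family $P_j$ of A.1. In one round, Lemma 7 also applies with first law $P_J^\delta$. By (1), the mutual information between $J$ and the transcript is at most $4eN\delta^2/M$. Fano's inequality with $\delta=1\wedge c\sqrt{M\log M/N}$ gives expected excess risk at least $\delta/8$.

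**Lower bound for C.** For $u,s,y\in\{\pm1\}$ and $\gamma\in(0,1/2]$, direct expansion gives
$$
(1-\gamma us)\Big(1+\tfrac23y(u+\gamma s)\Big)=1-\gamma us+\tfrac23(1-\gamma^2)yu. \tag{2}
$$
The left side describes a model with regression function $\frac23(u+\gamma s)$. The right side shows that $s$ enters the law only through the product $us$.

Keep the dictionary $f_j(x)=x_j$ and the measure $\mu$, and put $m=\lfloor M/2\rfloor$. For $a\in[m]$ and $j\in\{m+1,\dots,2m\}$, let $P_{a,j}$ have $\mu$-density (2) with $u=x_a$ and $s=x_j$. Let $P_{a,0}$ have density $1+\frac23(1-\gamma^2)yx_a$. Then $P_{a,j}-P_{a,0}=-\gamma x_ax_j\,\mu$, and the $m^2$ functions $x_ax_j$ are orthonormal.

Let $(A,J)$ be uniform. By Bessel's inequality and Lemma 7,
$$
I(J;\text{transcript}\mid A)\le\mathbb E\,{\rm KL}\big(\mathsf T(P_{A,J}^\delta)\,\|\,\mathsf T(P_{A,0}^\delta)\big)\le\frac{4eN\gamma^2\delta^2}{m^2}. \tag{3}
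$$

Take $\gamma=1/2$. The regression function $(2x_a+x_j)/3$ belongs to $\mathcal F_{\rm C}$, and the design has density at least $1/2$. The excess risk of $f$ is therefore at least $\frac12(\beta_j-\frac13)^2$, with $\beta_j$ as in A.1. This is at least $1/72$ unless $j$ lies in the list $\{j:\beta_j\ge1/6\}$, which has at most 36 elements. Apply Fano's inequality conditionally on $A$, with $\delta=1\wedge cm\sqrt{\log m/N}$. The expected excess risk is at least $\delta/144$.

**Corollary 3.** Take $\delta=1$ and $\gamma=\frac12\wedge cm\sqrt{\log m/N}$. The law $P_{a,j}$ has $\theta=\frac23(e_a+\gamma e_j)$, and the eigenvalues of $\mathbb EXX^\top$ lie in $[1-\gamma,1+\gamma]$. Given $a$, these parameters are at mutual distance $2\sqrt2\gamma/3$. Fano's inequality and (3) give $\mathbb E\|\hat\theta-\theta\|_2\gtrsim\gamma$.

**Lower bound for L.** Let $\mathcal X=[m]^2\times\{\pm1\}^2$, with points $x=(a,b,\zeta_1,\zeta_2)$. Use the $2m$ functions $\zeta_1\mathbf 1\{a=i\}$ and $\zeta_2\mathbf 1\{b=i\}$, $i\in[m]$, and add the zero function if $M$ is odd. Now let $\mu$ be uniform on this $\mathcal X\times\{\pm1\}$.

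For $\sigma,\tau\in\{\pm1\}^m$, let $P_{\sigma,\tau}$ have $\mu$-density (2) with $\gamma=1/2$, $u=\zeta_1\sigma_a$ and $s=\zeta_2\tau_b$. The regression function $(2u+s)/3$ belongs to $\mathcal F_{\rm L}$.

Put $\beta_i=\mathbb E_\mu[f\zeta_2\mid b=i]$. The excess risk of $f$ is at least
$$\frac1{2m}\sum_i\Big(\beta_i-\frac{\tau_i}3\Big)^2 ,$$
which is at least $1/18$ times the fraction of indices with ${\rm sign}\,\beta_i\neq\tau_i$.

Flipping $\tau_i$ changes $\int h\,dP_{\sigma,\tau}$ by $\pm\sum_k\sigma_kH_{ki}$, where
$$H_{ki}=\int h\,\zeta_1\zeta_2\mathbf 1\{a=k,b=i\}\,d\mu,\qquad|H_{ki}|\le\|h\|_\infty/m^2 .$$
For uniform $\sigma$, the mean square of this change is $\sum_kH_{ki}^2\le\|h\|_\infty^2/m^3$. So Lemma 7 applies to the diluted laws with $B=\delta^2/m^3$. Assouad's lemma with $\delta=1\wedge cm^{3/2}/\sqrt N$ gives expected excess risk at least $\delta/72$. ∎

### A.3 Proof of Theorem 4

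**Part (i).**

*Step 1: the hidden chain.* Put $K=12(r+1)$. Let $\xi_0,\dots,\xi_K$ be independent with density $\varphi(t)=\frac{15}{16}(1-t^2)^2$ on $[-1,1]$. This density has mean zero, variance $1/7$ and Fisher information $\int\varphi'^2/\varphi=10$. Put $V_t=(\xi_{t-1}-\xi_t)/2$, and let $\pi$ be the common law of the $V_t$.

Take $\mathcal X=[-1,1]^M$ and $f_j(x)=x_j$. Let $\mathbf i=(i_1,\dots,i_K)$ be a uniformly random sequence of distinct indices. For $0\le u\le K$, define $P_u$ by
$$
Y=\frac{\xi_0}{K+1},\qquad X_{i_t}=V_t\quad(t\le u),
$$
with all other coordinates drawn independently from $\pi$. The law $P_u$ depends on $\mathbf i$ only through $i_1,\dots,i_u$. The users sample from $P_K^\delta$.

The weights $w_{i_t}=2(K+1-t)/(K(K+1))$ lie in the simplex. Under $P_K$, summation by parts gives $Y-f_w(X)=(\xi_1+\dots+\xi_K)/(K(K+1))$. Hence
$$
(K+1)^2\inf_{\mathcal F_{\rm C}}R_{P_K}\le\frac1{7K}=\frac1{84(r+1)}. \tag{4}
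$$

*Step 2: the first $r$ links are not enough.* Given $V_1,\dots,V_r$, the conditional density of $\xi_0$ at $z$ is proportional to $\prod_{t=0}^r\varphi\big(z-2\sum_{s\le t}V_s\big)$. It is continuously differentiable and has compact support. Its score, evaluated at $\xi_0$, is $\mathcal S=\sum_{t=0}^r(\varphi'/\varphi)(\xi_t)$, and $\mathbb E\mathcal S^2=10(r+1)$.

Under $P_r$, the vector $X$ consists of $V_1,\dots,V_r$ and independent noise. Conditional integration by parts gives $\mathbb E[(\xi_0-(K+1)f(X))\mathcal S]=-1$ for every bounded $f$. By the Cauchy–Schwarz inequality,
$$
(K+1)^2R_{P_r}(f)\ge\frac1{10(r+1)}. \tag{5}
$$

*Step 3: a hybrid experiment.* In the hybrid experiment, batch $t$ samples from $P_t^\delta$. Let $\mathsf H_{\mathbf i}$ be the law of its transcript. Given $i_1,\dots,i_{t-1}$, the history before batch $t$ is independent of the remaining indices.

Fix a user in batch $t$. Condition on the history before that batch, and let $h_z$ and $\nu$ be attached to her channel $Q$ as in Lemma 7. By (8) and the Cauchy–Schwarz inequality,
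$$
{\rm KL}(P_t^\delta Q\,\|\,P_K^\delta Q)\le e\delta^2K\sum_{u=t+1}^K\int\Big(\int h_z\,d(P_u-P_{u-1})\Big)^2d\nu(z).
$$
Every term has $u-2\ge t-1$. So, given the history and $i_1,\dots,i_{u-2}$, the pair $(i_{u-1},i_u)$ is uniform among the unused indices. Lemma 8(b) bounds the expectation of each term by $C\varepsilon^2/M^2$. Summing over users with the chain rule gives
$$
\mathbb E\,{\rm KL}\big(\mathsf H_{\mathbf i}\,\|\,\mathsf T(P_K^\delta)\big)\le\frac{CN\delta^2K^2}{M^2}.
$$
Take $\delta=1\wedge cM/(K\sqrt N)$. By Pinsker's inequality, the joint laws of $\mathbf i$ and the transcript in the two experiments are within total variation distance $1/4$.

*Step 4: conclusion.* Clip $\hat f$ to $[-1/(K+1),1/(K+1)]$, which cannot increase its risk. Put $\ell(x,y)=(K+1)^2(y-\hat f(x))^2$. This lies in $[0,4]$ on the support of every $P_u$.

In the hybrid experiment, $\ell$ is independent of $i_{r+1},\dots,i_K$ given $i_1,\dots,i_r$. Lemma 8(a), applied for $u=r+1,\dots,K$, gives
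$$\mathbb E\Big|\int\ell\,d(P_K-P_r)\Big|\le\frac{CK}{\sqrt M}.$$
Since $M\ge Cr^4$, Markov's inequality and (5) show that
$$\int\ell\,dP_K\ge\frac1{20(r+1)}$$
with probability at least $3/4$. By Step 3, this event has probability at least $1/2$ in the real experiment. Combining this with (4) and dilution, the expected excess risk is at least
$$
\frac{\delta}{(K+1)^2(r+1)}\Big(\frac1{40}-\frac1{84}\Big)\gtrsim\frac\delta{r^3}.
$$

**Part (ii).** The case $r=1$ follows from Theorem 2, so let $r\ge2$ and use Algorithm 2. The condition on $N$ ensures that every batch is large enough for the coordinate estimator.

Put $\rho=\|\tilde S-S\|_{\max}$ and $\mathbf e_t=g_t-\hat g_t$. Since $S$ is positive semidefinite, projection at most doubles the entrywise error. For $C_1$ large enough, Lemma 6(a) gives
$$
\mathbb E\rho\lesssim\kappa,\qquad\mathbb E(\rho-C_1\kappa)_+\lesssim\frac\kappa M,\qquad\mathbb E\|\mathbf e_t\|_\infty^2\lesssim\frac{MT\log M}N. \tag{6}
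$$

Let $w^*$ minimize $w^\top Sw$ on $\Delta_M$. Put $b_t=D_\Phi(w^*,w_t)$ and $d_t=w_{t+1}-w_t$. The optimality condition for $w_{t+1}$ and Pinsker's inequality give
$$
\langle\hat g_t,w_{t+1}-w^*\rangle\le b_t-b_{t+1}-d_t^\top\tilde Sd_t-\tfrac L2\|d_t\|_1^2 .
$$
By convexity,
$$R(f_{w_{t+1}})-R(f_{w^*})\le\langle g_t,w_{t+1}-w^*\rangle+d_t^\top Sd_t .$$
We also have $d_t^\top(S-\tilde S)d_t\le\rho\|d_t\|_1^2$, $\langle\mathbf e_t,d_t\rangle\le\|\mathbf e_t\|_\infty^2/L+L\|d_t\|_1^2/4$ and $\|d_t\|_1\le2$. Together these give
$$
R(f_{w_{t+1}})-R(f_{w^*})\le b_t-b_{t+1}+\langle\mathbf e_t,w_t-w^*\rangle+\frac{\|\mathbf e_t\|_\infty^2}L+4\Big(\rho-\frac L4\Big)_+ . \tag{7}
$$
The inner product on the right has mean zero. Since $w_1$ minimizes $\Phi$,
$$b_1\le\Phi(w^*)-\Phi(w_1)\le2\rho+L\log M .$$
Average (7) over $t$ and use (6). The expected excess risk is at most a constant times
$$
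\frac{\kappa+L\log M}T+\frac{MT\log M}{NL}+\frac\kappa M\ \lesssim\ \frac{\kappa\log M}T+\sqrt{\frac MN}\,\log M .
$$
Since $1/T\le2/r+1/\sqrt M$, the claim follows. ∎

## B Auxiliary Lemmas

**Lemma 6.** Both estimators of Section 4.1 are unbiased.

(a) The coordinate estimator satisfies $\mathbb P(\|\hat v-\mathbb Ev\|_\infty>t)\le2D\exp(-ct^2n'\varepsilon^2/D)$. In particular, $\mathbb E\|\hat v-\mathbb Ev\|_\infty^2\lesssim D\log(2D)/(n'\varepsilon^2)$.

(b) The Gaussian estimator satisfies $\mathbb E\|\hat V\|_2^2\lesssim D/\varepsilon^2$, and $\langle\hat V,a\rangle$ has sub-Gaussian norm at most $C\|a\|_2/\varepsilon$.

The next lemma is a form of the contraction inequalities of Duchi et al. (2018) and Acharya et al. (2020).

**Lemma 7.** For each private channel $Q$ there are a probability measure $\nu$ and functions $h_z$ with $\|h_z\|_\infty\le2\varepsilon$ such that, for all laws $P,P'$,
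$$
{\rm KL}(PQ\,\|\,P'Q)\le e\int\Big(\int h_z\,d(P-P')\Big)^2d\nu(z). \tag{8}
$$
Moreover, let $(P,P')$ be a random pair of laws with $\mathbb E\big(\int h\,d(P-P')\big)^2\le B\|h\|_\infty^2$ for every bounded $h$. If the protocol has one round, or if $P$ is deterministic, then
$$\mathbb E\,{\rm KL}(\mathsf T(P)\,\|\,\mathsf T(P'))\le4eNB .$$

**Lemma 8.** In the setting of A.3, let $M\ge2K$ and let $h$ be a fixed bounded function. Put $\Gamma_u=\int h\,d(P_u-P_{u-1})$.

(a) For $1\le u\le K$, $\ \mathbb E[\Gamma_u^2\mid i_1,\dots,i_{u-1}]\le C\|h\|_\infty^2/M$.

(b) For $2\le u\le K$, $\ \mathbb E[\Gamma_u^2\mid i_1,\dots,i_{u-2}]\le C\|h\|_\infty^2/M^2$.

## C Proofs of the Lemmas

### C.1 Proof of Lemma 6

Each group has at least $n'/(2D)$ users, whose messages are bounded by $3/\varepsilon$. Part (a) follows from Hoeffding's inequality and a union bound. Part (b) follows from the identities
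$$\mathbb E\big[G\,\|v\|_2\,{\rm sign}\langle G,v\rangle\mid v\big]=\sqrt{2/\pi}\,v,\qquad|\langle\hat V,a\rangle|=\sqrt{\pi/2}\,c_\varepsilon|\langle G,a\rangle| .$$
∎

### C.2 Proof of Lemma 7

Fix an input $u_0$ and let $\nu=Q(\cdot\mid u_0)$. By privacy, $Q(\cdot\mid u)$ has a jointly measurable $\nu$-density $q_z(u)\in[e^{-\varepsilon},e^\varepsilon]$. Put $h_z=q_z-1$, so that $|h_z|\le e^\varepsilon-1\le2\varepsilon$. The Kullback–Leibler divergence is at most
$$
\chi^2(PQ\,\|\,P'Q)=\int\frac{\big(\int h_z\,d(P-P')\big)^2}{\int q_z\,dP'}\,d\nu(z),
$$
and the denominator is at least $1/e$. This proves (8).

By the chain rule, ${\rm KL}(\mathsf T(P)\|\mathsf T(P'))=\sum_i\mathbb E\,{\rm KL}(PQ_i\|P'Q_i)$, where $Q_i$ is the channel of user $i$ and the history is generated under $P$. In either of the two stated cases, the law of $Q_i$ does not depend on the random pair. Averaging (8) over the pair bounds each term by $4e\varepsilon^2B$. ∎

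### C.3 Proof of Lemma 8

*A square-integrable density ratio.* Let $\lambda(\xi,\cdot)$ be the conditional density of $V_1$ given $\xi_0=\xi$, relative to $\pi$. Let $\Lambda(\xi,\cdot,\cdot)$ be that of $(V_1,V_2)$, relative to $\pi\otimes\pi$. Then
$$
\int\Lambda(\xi,v,v')\,d\pi(v')=\lambda(\xi,v),\qquad\int\Lambda(\xi,v,v')\,d\pi(v)=1. \tag{9}
$$
The second identity holds because $V_2$ is independent of $\xi_0$.

Let $g$ be the density of $\xi_0-\xi_1$. The squared norm of $\Lambda$ in $L^2(\varphi\otimes\pi\otimes\pi)$ is
$$
C_\Lambda=\int_{[-1,1]^3}\frac{\varphi(t_0)\varphi(t_1)^2\varphi(t_2)^2}{g(t_0-t_1)\,g(t_1-t_2)}\,dt_0\,dt_1\,dt_2 .
$$
We show that it is finite. Put $s_k=1-|t_k|$, so that $\frac{15}{16}s_k^2\le\varphi(t_k)\le4s_k^2$. The integral defining $g(x)$ runs over an interval of length $2-|x|$. On the middle half of that interval, both arguments of $\varphi$ are at distance at least $(2-|x|)/4$ from $\pm1$. Hence $g(x)\ge c(2-|x|)^5$, and so
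$$
g(t_0-t_1)\ge c(s_0+s_1)^5\ge cs_0^2s_1^3,\qquad g(t_1-t_2)\ge c(s_1+s_2)^5\ge cs_1s_2^4 .
$$
The integrand of $C_\Lambda$ is therefore bounded. By (9) and Jensen's inequality, $\lambda$ also has squared norm at most $C_\Lambda$.

*Part (b).* Fix $i_1,\dots,i_{u-2}$. Under $P_{u-2}$, the variable
$$\xi_{u-2}=(K+1)Y-2\sum_{t\le u-2}X_{i_t}$$
is a function of the observation and has density $\varphi$. The unused coordinates are independent draws from $\pi$, independent of $Y$ and of the used coordinates. If $(i_{u-1},i_u)=(a,b)$, then $P_u-P_{u-1}$ has $P_{u-2}$-density
$$
k_{ab}=\Lambda(\xi_{u-2},x_a,x_b)-\lambda(\xi_{u-2},x_a).
$$
Its squared norm is at most $C_\Lambda$. By (9), it integrates to zero in $x_a$ and also in $x_b$. Therefore $k_{ab}$ and $k_{a'b'}$ are orthogonal in $L^2(P_{u-2})$ unless $\{a,b\}=\{a',b'\}$.

Apply Bessel's inequality separately to the pairs with $a<b$ and to those with $a>b$. This gives
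$$\sum_{a\ne b}\Big(\int hk_{ab}\,dP_{u-2}\Big)^2\le2C_\Lambda\|h\|_\infty^2 .$$
The pair $(a,b)$ is uniform on at least $M^2/4$ possibilities, which proves (b).

*Part (a).* Fix $i_1,\dots,i_{u-1}$. If $i_u=b$, then $P_u-P_{u-1}$ has $P_{u-1}$-density $\lambda(\xi_{u-1},x_b)-1$. These functions are orthogonal for different $b$ and have squared norm at most $C_\Lambda$. There are at least $M/2$ choices of $b$, so Bessel's inequality proves (a). ∎
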